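\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Criticality Theorem for the\\
Axially Symmetric Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Lei and Zhang states that an axially symmetric solution of the
Navier-Stokes equations with data in $H^{\frac12}$ stays smooth if its angular
velocity obeys a scaling invariant Form Boundedness Condition (FBC). We give a
short proof, based on a single energy estimate for $\omega^r/r$ and
$\omega^\theta/r$. An identity for $\partial_r\partial_z|v|^2$ turns that
estimate directly into a bound for $v$ in $L^4_tL^\infty_x$. No further energy
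estimate, maximum principle or axi-symmetric regularity criterion is needed.
Both constants in the FBC may be arbitrarily large, and $rv^\theta$ need not be
bounded initially.
\end{abstract}

\section{Introduction}

The energy of a three dimensional Navier-Stokes flow is supercritical, and gives
too little control at small scales to exclude singularities. Under axial
symmetry one can hope for more, since the swirl is then the only obstruction to
regularity. Lei and Zhang \cite{LZ} showed that two scaling invariant
inequalities of Hardy type for the swirl are enough to prevent blow-up. The
purpose of this note is to prove their theorem by a shorter argument, which also
removes its smallness assumption.

We consider solutions of
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v+\nabla p=\Delta v,\qquad \nabla\cdot v=0
\qquad\text{in }\mathbb{R}^3
\end{equation}
of the form $v=v^re_r+v^\theta e_\theta+v^ze_z$, where $(r,\theta,z)$ are
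cylindrical coordinates and the three components do not depend on $\theta$.
Integrals are taken with respect to $dx=r\,drdz$. We use the following classical
facts, due to Leray \cite{Leray} and Fujita and Kato \cite{FK}. A
divergence-free $v_0\in H^{\frac12}$ generates a unique maximal strong solution
$v\in C([0,T);H^{\frac12})\cap L^2_{\rm loc}([0,T);H^{\frac32})$, which is
axially symmetric if $v_0$ is. It lies in $C^1((0,T);H^k)$ for every $k$, and
\begin{equation}\label{energy}
\|v(t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\,ds=\|v_0\|_{L^2}^2 .
\end{equation}
If $T<\infty$, then Leray's lower bound holds with an absolute constant $c>0$:
\begin{equation}\label{rate}
\|v(t)\|_{L^\infty}\geq c\,(T-t)^{-\frac12},\qquad 0<t<T.
\end{equation}

The Form Boundedness Condition of \cite{LZ} reads as follows.

\begin{defn}
We say that $v^\theta$ belongs to the $(\delta_*,C_*)$-critical class if there
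are $r_0,C_0>0$ such that
\begin{align}
\int\frac{|v^\theta|}{r}|f|^2dx&\leq C_*\int|\partial_rf|^2dx
 +C_0\int_{r\geq r_0}|f|^2dx,\label{FBC1}\\
\int|v^\theta|^2|f|^2dx&\leq\delta_*\int|\partial_rf|^2dx
 +C_0\int_{r\geq r_0}|f|^2dx\label{FBC2}
\end{align}
for every $t\in(0,T)$ and every axi-symmetric $f\in H^1$.
\end{defn}

The scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$ changes $r_0$ and $C_0$,
but not $\delta_*$ or $C_*$. Our main result is:

\begin{thm}\label{main}
Let $\delta_*$ and $C_*$ be any positive numbers, and let $v$ be the maximal
strong solution with axially symmetric, divergence-free data
$v_0\in H^{\frac12}$. If $v^\theta$ belongs to the $(\delta_*,C_*)$-critical
class, then $T=\infty$, that is, $v$ is regular globally in time.
\end{thm}

Write $\Gamma=rv^\theta$ and $\Gamma_0=rv_0^\theta$. Theorem 1.2 of \cite{LZ},
in its arXiv version, asserts the same conclusion when $\Gamma_0\in L^\infty$
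and $\delta_*$ is a small constant independent of $C_*$. It is thus contained in
Theorem \ref{main}. The order of the quantifiers matters here. The argument in
\cite{LZ} multiplies the term containing $\delta_*$ by $3C_*^2$ before absorbing
it, and so requires $\delta_*C_*^2$ to be small. In the survey
\cite[Theorem 2.7]{survey} the result is stated with $\delta_*$ depending on
$C_*$.

\begin{cor}\label{cor}
Let $v$ be the maximal strong solution with axially symmetric, divergence-free
data $v_0\in H^{\frac12}$, and let $\Gamma_0\in L^\infty$. Then $T=\infty$ under
either of the following assumptions:
\begin{itemize}
\item[(a)] \eqref{FBC1} holds for some $C_*,C_0,r_0>0$;
\item[(b)] $|\Gamma|\leq C_1|\ln r|^{-2}$ for $r\leq\delta_0$ and $0<t<T$, where
$\delta_0\in(0,\frac12)$ and $C_1<\infty$.
\end{itemize}
\end{cor}

Part (b) is Corollary 1.3 of \cite{LZ}. Part (a) says that the second half of
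the FBC is superfluous in the setting of that paper.

To describe the proof, recall that the vorticity has components
\[
\omega^r=-\partial_zv^\theta,\qquad
\omega^\theta=\partial_zv^r-\partial_rv^z,\qquad
\omega^z=\frac1r\partial_r(rv^\theta),
\]
and put
\[
b=v^re_r+v^ze_z,\qquad U=\frac{v^r}{r},\qquad J=\frac{\omega^r}{r},\qquad
\Omega=\frac{\omega^\theta}{r}.
\]
Dividing the equations for $\omega^r$ and $\omega^\theta$ by $r$ gives the
system of Chen, Fang and Zhang \cite{CFZ}:
\begin{equation}\label{system}
\begin{cases}
\partial_tJ+b\cdot\nabla J=\big(\Delta+\frac2r\partial_r\big)J
 +(\omega^r\partial_r+\omega^z\partial_z)U,\\[1mm]
\partial_t\Omega+b\cdot\nabla\Omega=\big(\Delta+\frac2r\partial_r\big)\Omega
 -2\frac{v^\theta}{r}J.
\end{cases}
\end{equation}
As in \cite{CFZ,LZ}, we estimate $J$ and $\Omega$ together in $L^2$. We add two
observations.

The first is that this estimate already bounds the velocity. In the earlier
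proofs it is followed by a second stage. In \cite{LZ} that stage consists of an
$L^\infty$ bound for $U$, an $L^4$ energy estimate for $v^\theta$, and an $L^2$
energy estimate for $\omega^\theta$. The papers \cite{Wei,Pal,Zhou} quote
instead an axi-symmetric continuation criterion such as \cite[Lemma 3.1]{CFZ},
which rests on another weighted energy estimate and on a further criterion. We
replace the whole stage by the fundamental theorem of calculus, applied to
$\partial_r\partial_z|v|^2$ (Lemma \ref{sup}). The factor $r$ that converts
$drdz$ into $dx$ comes out of the derivative by itself, so the axis and the far
field are handled at once.

The second is that the constant in \eqref{FBC2} improves by itself for
$f=\nabla U$, the only function for which a small constant is needed (Lemma
\ref{small}). This takes one test function and one integration in $r$. It is the
only step with no counterpart in \cite{LZ}, and it is what makes $\delta_*$
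independent of $C_*$.

Let us review the related work and the sources of our tools. Flows without swirl
are regular by Ladyzhenskaya \cite{L} and Ukhovskii and Yudovich \cite{UY}. With
swirl, the bound $|v|\leq C/r$ implies regularity \cite{CSTY,KNSS}. So does
$|\Gamma|\leq Cr^\alpha$ with $\alpha>0$ \cite{CFZ}. The condition
$|\Gamma|\lesssim|\ln r|^{-k}$ was treated by Zhang \cite{Z} for $k>2$, by Lei
and Zhang \cite{LZ} for $k=2$, and by Wei \cite{Wei} for $k=\frac32$. Recently
Palasek \cite{Pal} reached $k=\frac54$ with a small constant; see also the draft
of Zhou \cite{Zhou}. These pointwise criteria are stronger than Corollary
\ref{cor}(b). They do not contain Theorem \ref{main}, because the FBC is an
integral condition and allows $\Gamma$ to be of size one on thin shells
accumulating at the axis.

Lemma \ref{ell} below is known, and we prove it to keep the note
self-contained. Its Hessian bound goes back to Hou, Lei and Li \cite{HLL} and
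Lei \cite{Lei}, and our proof of that bound is Wei's \cite[Lemma 2.1]{Wei}. Its
trace bound, and the idea of using it on the stretching term, appear in
\cite{Pal,Zhou}, where the trace is estimated by the Fourier transform and
combined with pointwise bounds on $\Gamma$. Here both bounds come from one
computation. In Lemma \ref{small}, the test function is the usual one for
Muckenhoupt's criterion \cite{Mu}, and the use of a radial primitive of the
swirl has a precedent in \cite[Lemma 2.3]{Wei}. The inequality
$\|g\|_{L^\infty}\leq\|\partial_r\partial_zg\|_{L^1(drdz)}$ behind Lemma
\ref{sup} is classical, and \cite[Lemma 2.2]{Wei} integrates
$\partial_z|v^\theta|^2$ in a similar spirit. We know of no earlier statement of
Lemma \ref{small} or Lemma \ref{sup}.

Section 2 contains the three lemmas, followed by the deduction of Corollary
\ref{cor} from Theorem \ref{main}. The theorem is proved in Section 3.

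\section{Notations and Lemmas}

We write $\|\cdot\|$ for the norm of $L^2(dx)$. Subscripts $r$ and $z$ denote
derivatives, while superscripts denote components. In the three lemmas a time
$t\in(0,T)$ is fixed.

The functions $U,J,\Omega$ belong to $C^1((0,T);H^k)$ for all $k$, which
justifies the integrations by parts below. Indeed, a smooth axi-symmetric vector
field $w$ satisfies
\[
\Big(\frac{w^r}{r},\frac{w^\theta}{r}\Big)(x)=\int_0^1
(\partial_1w_1+\partial_2w_2,\ \partial_1w_2-\partial_2w_1)(sx_1,sx_2,z)\,s\,ds,
\]
so both quotients are bounded in $H^k$ by $C\|w\|_{H^{k+1}}$. We also note that
$r\nabla U=\nabla v^r-Ue_r$ and $|\nabla v|^2\geq|\nabla v^r|^2+U^2$. Hence
\begin{equation}\label{far}
r|\nabla U|\leq2|\nabla v|,\qquad
r^2(J^2+\Omega^2)\leq|\omega|^2\leq2|\nabla v|^2 .
\end{equation}

\begin{lem}\label{ell}
We have $\|\nabla^2U\|\leq\|\Omega_z\|$ and
$\displaystyle\sup_{r>0}\int_{\mathbb R}|\nabla U(r,z)|^2dz\leq\|\Omega_z\|^2$.
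\end{lem}

\begin{proof}
The $e_r$ component of $\Delta v=-\nabla\times\omega$, divided by $r$, is
$\Delta U+\frac2rU_r=\Omega_z$. Let $A(r)=\int U_r^2\,dz$ and
$B(r)=\int U_z^2\,dz$. Both vanish at infinity, $A(0)=0$, and
\[
A'=2\int U_rU_{rr}\,dz,\qquad B'=-2\int U_rU_{zz}\,dz .
\]
Integrating $A'-B'$ over $(0,\infty)$ gives
$2\int\frac{U_r}{r}(U_{rr}+U_{zz})\,dx=B(0)\geq0$. Since
$\Delta U=U_{rr}+U_{zz}+U_r/r$ and $\|\Delta U\|=\|\nabla^2U\|$, it follows that
\[
\|\Omega_z\|^2=\|\Delta U+2U_r/r\|^2\geq\|\nabla^2U\|^2+8\|U_r/r\|^2 .
\]
Integrating $A'+B'$ over $(R,\infty)$ then gives
\[
(A+B)(R)=2\int_{r>R}\frac{U_r}{r}(U_{zz}-U_{rr})\,dx
\leq2\|U_r/r\|^2+\|\nabla^2U\|^2\leq\|\Omega_z\|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{small}
Assume \eqref{FBC2}. For every $\epsilon>0$ there is a constant $C$, depending
only on $\epsilon,\delta_*,C_0,r_0$, such that
\[
\|v^\theta\nabla U\|^2\leq\epsilon\|\Omega_z\|^2+C\|\nabla v\|^2 .
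\]
\end{lem}

\begin{proof}
Let $m(r,z)=\int_0^r|v^\theta(s,z)|^2s\,ds$. For $0<a<R$, insert
\[
f=h(z)\min\Big\{1,\frac{\ln_+(R/r)}{\ln(R/a)}\Big\},\qquad
h\in C_c^\infty(\mathbb R),
\]
into \eqref{FBC2}. As $h$ is arbitrary, we get
$m(a,z)\leq\delta_*/\ln(R/a)+\frac12C_0(R^2-r_0^2)_+$ for all $z$. The choices
$R=r_0$ and $R=ea$ yield
\begin{equation}\label{mbound}
m\leq\frac{\delta_*}{\ln(r_0/r)}\quad(r<r_0),\qquad
m\leq\delta_*+4C_0r^2\quad(r>0).
\end{equation}

Now multiply
$|\nabla U(r,z)|^2\leq2\int_r^\infty(|\nabla U||\nabla^2U|)(s,z)\,ds$ by
$r|v^\theta|^2=m_r$ and integrate in $drdz$. By Fubini's theorem and Lemma
\ref{ell},
\[
\|v^\theta\nabla U\|^2\leq2\iint m|\nabla U||\nabla^2U|\,drdz
\leq2\Big\|\frac mr\nabla U\Big\|\,\|\Omega_z\| .
\]
Fix $\rho\in(0,r_0)$. For $r<\rho$ we use the first bound in \eqref{mbound} and
the trace bound of Lemma \ref{ell}. For $r\geq\rho$ we use the second bound and
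\eqref{far}. This gives
\begin{align*}
\Big\|\frac mr\nabla U\Big\|^2
&\leq\|\Omega_z\|^2\int_0^\rho\frac{\delta_*^2\,dr}{r\ln^2(r_0/r)}
 +4\Big(\frac{\delta_*}{\rho^2}+4C_0\Big)^2\|\nabla v\|^2\\
&=\frac{\delta_*^2}{\ln(r_0/\rho)}\|\Omega_z\|^2+C_\rho\|\nabla v\|^2 .
\end{align*}
Choose $\rho$ so that $\delta_*^2/\ln(r_0/\rho)=(\epsilon/4)^2$, and apply
Young's inequality.
\end{proof}

The next lemma uses neither the FBC nor the evolution equation.

\begin{lem}\label{sup}
There is an absolute constant $C$ such that
\[
\|v\|_{L^\infty}^2\leq C\|\nabla v\|\big(\|J\|+\|\Omega\|\big)
+C\|v\|\big(\|\nabla J\|+\|\nabla\Omega\|\big).
\]
\end{lem}

\begin{proof}
By definition, $\partial_zv^r=rU_z$, $\partial_zv^\theta=-rJ$ and
$\partial_rv^z=r(U_z-\Omega)$. Using also
$\partial_r(rv^r)+\partial_z(rv^z)=0$, we find
\begin{align*}
\tfrac12\partial_r\partial_z|v|^2
&=\partial_r\big(rv^rU_z-rv^\theta J\big)
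 +\partial_z\big(rv^z(U_z-\Omega)\big)\\
&=r\big(b\cdot\nabla U_z-v^\theta J_r-v^z\Omega_z
 -\omega^zJ-\Omega\,\partial_zv^z\big).
\end{align*}
Since $v$ vanishes at infinity, $|v(r,z)|^2$ is the integral of
$\partial_r\partial_z|v|^2$ over the quadrant $(r,\infty)\times(z,\infty)$. The
factor $r$ above turns $drdz$ into $dx$, so the Cauchy-Schwarz inequality gives
\[
\tfrac12\|v\|_{L^\infty}^2\leq
\|v\|\big(\|\nabla U_z\|+\|J_r\|+\|\Omega_z\|\big)
+\|\omega^z\|\|J\|+\|\partial_zv^z\|\|\Omega\| .
\]
Finally, $\|\nabla U_z\|\leq\|\Omega_z\|$ by Lemma \ref{ell}.
\end{proof}

We close the section by deducing the corollary from the theorem. This is the
only place where the maximum principle for $\Gamma$ is used.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $M=1+\|\Gamma_0\|_{L^\infty}$. The maximum principle (see \cite{CL}) gives
$|\Gamma|\leq M$ on $(0,T)$.\footnote{For $H^{\frac12}$ data one can argue as
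follows. The function $M/r$ solves the linear equation satisfied by $v^\theta$,
namely $(\partial_t+b\cdot\nabla+U-\Delta+r^{-2})v^\theta=0$. Hence
$w=(\pm v^\theta-M/r)_+$ obeys
$\frac12\frac{d}{dt}\|w\|^2\leq\|U\|\|w\|_{L^4}^2-\|\nabla w\|^2
\leq C\|\nabla v\|^4\|w\|^2$. Since $w(0)=0$ and
$v\in L^4_{\rm loc}([0,T);H^1)$, Gronwall's inequality gives $w=0$.}
Thus $|v^\theta|^2\leq M|v^\theta|/r$, and \eqref{FBC1} implies \eqref{FBC2}
with $\delta_*=MC_*$ and with $MC_0$ in place of $C_0$. Theorem \ref{main} now
gives (a).

For (b) we verify \eqref{FBC1}, as in \cite{LZ}. If $g$ is smooth and vanishes
for $r\geq\delta_0$, then
\[
\int_0^{\delta_0}\frac{g^2\,dr}{r\ln^2r}
=-2\int_0^{\delta_0}\frac{gg_r}{|\ln r|}\,dr,\qquad\text{and so}\qquad
\int_0^{\delta_0}\frac{g^2\,dr}{r\ln^2r}\leq4\int_0^{\delta_0}g_r^2\,r\,dr .
\]
Take $g=\chi f$, where $\chi(r)$ is a smooth cut-off equal to $1$ for
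$r\leq\delta_0/2$ and to $0$ for $r\geq\delta_0$. For $r\geq\delta_0/2$ use
$|v^\theta|/r\leq4M\delta_0^{-2}$. We obtain \eqref{FBC1} with $C_*=8C_1$ and
$r_0=\delta_0/2$, first for smooth $f$ and then for $f\in H^1$ by density.
\end{proof}

\section{Regularity in the Critical Class}

\begin{proof}[Proof of Theorem \ref{main}]
Below, $C$ depends only on $\delta_*,C_*,C_0,r_0$. We test the two equations in
\eqref{system} with $J$ and $\Omega$ respectively. The transport terms vanish
because $\nabla\cdot b=0$. The terms with $\frac2r\partial_r$ have a good sign,
since $\int\frac2rff_r\,dx=-\int f(0,z)^2dz$.

In the equation for $J$, we have
$r(\omega^r,\omega^z)=(-\Gamma_z,\Gamma_r)$, and $\Gamma=0$ on the axis. An
integration by parts therefore gives
\begin{align*}
\frac12\frac{d}{dt}\|J\|^2+\|\nabla J\|^2
&\leq\iint J(\Gamma_rU_z-\Gamma_zU_r)\,drdz\\
&=\int v^\theta(J_zU_r-J_rU_z)\,dx
\leq\frac12\|\nabla J\|^2+\frac12\|v^\theta\nabla U\|^2 .
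\end{align*}
Put $K=4C_*^2+1$. Lemma \ref{small} with $\epsilon=1/(2K)$ yields
\begin{equation}\label{EJ}
\frac{d}{dt}\|J\|^2+\|\nabla J\|^2
\leq\frac1{2K}\|\nabla\Omega\|^2+C\|\nabla v\|^2 .
\end{equation}

In the equation for $\Omega$, we use $4|J\Omega|\leq\Omega^2/C_*+4C_*J^2$, apply
\eqref{FBC1} to $\Omega$ and to $J$, and bound the integrals over $r\geq r_0$ by
\eqref{far}:
\begin{equation}\label{EO}
\frac{d}{dt}\|\Omega\|^2+2\|\nabla\Omega\|^2
\leq4\int\frac{|v^\theta|}{r}|J\Omega|\,dx
\leq\|\nabla\Omega\|^2+4C_*^2\|\nabla J\|^2+C\|\nabla v\|^2 .
\end{equation}
Adding $K$ times \eqref{EJ} to \eqref{EO}, we arrive at
\[
\frac{d}{dt}\big(K\|J\|^2+\|\Omega\|^2\big)
+\|\nabla J\|^2+\frac12\|\nabla\Omega\|^2\leq C\|\nabla v\|^2 .
\]
Fix $t_0\in(0,T)$. By \eqref{energy} the right side is integrable in time, so
\[
\sup_{t_0\leq t<T}\big(\|J\|^2+\|\Omega\|^2\big)
+\int_{t_0}^T\big(\|\nabla J\|^2+\|\nabla\Omega\|^2\big)\,dt<\infty .
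\]
Squaring the inequality of Lemma \ref{sup} and using \eqref{energy} once more,
we conclude that
\[
\int_{t_0}^T\|v\|_{L^\infty}^4\,dt<\infty .
\]
If $T$ were finite, this would contradict \eqref{rate}. Hence $T=\infty$.
\end{proof}

\begin{rem}
If $\delta_*\leq1/(2K)$, then \eqref{EJ} follows directly from \eqref{FBC2} with
$f=\nabla U$, together with \eqref{far} and the Hessian bound of Lemma
\ref{ell}. So for the version of the theorem in which $\delta_*$ may depend on
$C_*$, one can omit Lemma \ref{small} and the trace bound. The entire proof then
consists of the Hessian bound, Lemma \ref{sup} and the estimate of this section.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CL} D. Chae and J. Lee, On the regularity of the axisymmetric solutions
of the Navier-Stokes equations, \emph{Math. Z.} 239 (2002), 645--671.

\bibitem{CSTY} C.-C. Chen, R. M. Strain, T.-P. Tsai and H.-T. Yau, Lower bounds
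on the blow-up rate of the axisymmetric Navier-Stokes equations II,
\emph{Comm. Partial Differential Equations} 34 (2009), 203--232.

\bibitem{CFZ} H. Chen, D. Fang and T. Zhang, Regularity of 3D axisymmetric
Navier-Stokes equations, \emph{Discrete Contin. Dyn. Syst.} 37 (2017),
1923--1939; arXiv:1505.00905.

\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem
I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{HLL} T. Y. Hou, Z. Lei and C. Li, Global regularity of the 3D
axi-symmetric Navier-Stokes equations with anisotropic data,
\emph{Comm. Partial Differential Equations} 33 (2008), 1622--1637.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak,
Liouville theorems for the Navier-Stokes equations and applications,
\emph{Acta Math.} 203 (2009), 83--105.

\bibitem{L} O. A. Ladyzhenskaya, Unique global solvability of the
three-dimensional Cauchy problem for the Navier-Stokes equations in the presence
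of axial symmetry, \emph{Zap. Nauchn. Sem. LOMI} 7 (1968), 155--177.

\bibitem{Lei} Z. Lei, On axially symmetric incompressible magnetohydrodynamics
in three dimensions, \emph{J. Differential Equations} 259 (2015), 3202--3215.

\bibitem{LZ} Z. Lei and Q. S. Zhang, Criticality of the axially symmetric
Navier-Stokes equations, \emph{Pacific J. Math.} 289 (2017), 169--187. We refer
to the version arXiv:1505.02628.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant
l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Mu} B. Muckenhoupt, Hardy's inequality with weights,
\emph{Studia Math.} 44 (1972), 31--38.

\bibitem{Pal} S. Palasek, A logarithmic regularity criterion for the
axisymmetric Navier-Stokes equations, arXiv:2610.29012.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of
ideal and viscous fluids filling the whole space, \emph{J. Appl. Math. Mech.} 32
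(1968), 52--61.

\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric
Navier-Stokes equations, \emph{J. Math. Anal. Appl.} 435 (2016), 402--413;
arXiv:1508.03318.

\bibitem{Z} Q. S. Zhang, A critical regularity condition on the angular velocity
of axially symmetric Navier-Stokes equations, arXiv:1505.00528.

\bibitem{survey} Q. S. Zhang, A review of results on axially symmetric
Navier-Stokes equations, with addendum by X. Pan and Q. S. Zhang,
\emph{Anal. Theory Appl.} 38 (2022), 243--296; arXiv:2101.04905.

\bibitem{Zhou} D. Zhou, A special Hardy estimate in the axisymmetric swirl
problem, arXiv:2610.31435.

\end{thebibliography}

\end{document}
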